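\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}_{0}(T)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathbb{E}}

\title{\large\textbf{ELEMENTARY PROOFS OF EQUIPARTITION FOR AUTOMORPHISM INVARIANT PROCESSES ON REGULAR TREES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pogorzelski and Zimmermann proved a Shannon-McMillan-Breiman theorem along even spheres of the $d$-regular tree for automorphism invariant processes that are $\psi$-mixing at an exponential rate $\lambda>2\log(d-1)$. We derive it from a one-step recursion for the variance of the information function, and need only $\lambda>\log(d-1)$. We also derive their theorem on ergodic processes along horospheres, using a reverse martingale. Neither proof uses the entropy theory of amenable groups or the Howe-Moore property.
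\end{abstract}

\section{Introduction}

\noindent\textbf{Background.} Consider a family $(\alpha_s)_{s\in S}$ of random variables on a probability space $(\Omega,\mu)$, with countable index set $S$ and values in a finite set $E$. For finite $F\subseteq S$ let $\alpha_F$ be the partition of $\Omega$ according to the values of $(\alpha_s)_{s\in F}$. Its \textit{information function} $I(\alpha_F)$ equals $-\log\mu(A)$ on the atom $A$, and its \textit{entropy} is the mean of $I(\alpha_F)$. \textit{Equipartition} along a sequence of finite sets $F_n$ means that $I(\alpha_{F_n})/|F_n|$ tends to a constant.

For stationary ergodic processes on $\mathbb{Z}$, equipartition along intervals is the theorem of Shannon, McMillan and Breiman \cite{Sha48,McM53,Bre57}. Kieffer \cite{Kie75}, Ornstein and Weiss \cite{OW83} and Lindenstrauss \cite{Lin01} carried it over to F\o lner sequences in amenable groups. A regular tree of degree at least three has no F\o lner sequences. For ergodic processes on such a tree that are invariant under the parity preserving automorphisms, Ye and Berger \cite{YB96} obtained equipartition in probability. Nevo and Pogorzelski \cite{NP21} obtained almost sure equipartition along random horospheres in free groups. Almost sure results along every horosphere, and along metric spheres, are due to Pogorzelski and Zimmermann \cite{PZ25}.

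\bigskip

\noindent\textbf{Main results.} We give short proofs of both main theorems of \cite{PZ25}. Let $T$ be the regular tree of degree $d>2$, with vertex set $S$, root $o$ and path metric $\dist$. Let $B_n$ and $S_n$ be the ball and the sphere of radius $n$ around $o$. The \textit{parity} of a vertex is that of its distance to $o$, and $\Aut$ is the group of parity preserving automorphisms. A boundary point $\xi\in\partial T$ is a geodesic ray $o=\xi_0,\xi_1,\ldots$. Its \textit{horosphere} $\mathcal{H}(\xi)$ is the set of vertices $s$ with $\dist(s,\xi_n)=n$ for all large $n$. Put $B_n^\xi:=B_{2n}\cap\mathcal{H}(\xi)$ and $S_n^\xi:=S_{2n}\cap\mathcal{H}(\xi)$. The first result contains \cite[Theorem 1.1]{PZ25}.

\begin{theorem}\label{main1}
Suppose that the law of $(\alpha_s)_{s\in S}$ is $\Aut$-invariant and ergodic. Then for some $h\in[0,\log|E|]$ and all $\xi\in\partial T$,
\[
\lim_{n\to\infty}\frac{I(\alpha_{B_n^\xi})}{|B_n^\xi|}
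=\lim_{n\to\infty}\frac{I(\alpha_{S_n^\xi})}{|S_n^\xi|}=h
\qquad\text{almost surely and in }L^1.
\]
\end{theorem}

For finite $U,V\subseteq S$ let $\psi(U,V)$ be the least number such that
\[
|\mu(A\cap A')-\mu(A)\mu(A')|\le\psi(U,V)\,\mu(A)\mu(A')
\]
for all atoms $A$ of $\alpha_U$ and $A'$ of $\alpha_V$. As in \cite{PZ25}, the process is \textit{$\psi$-mixing with exponential decay rate $\lambda$} if, for some $C>0$, the bound
\begin{equation}\label{psi}
\psi(U,V)\le C\,|U|\,|V|\,e^{-\lambda\dist(U,V)}
\end{equation}
holds for all finite $U,V$ for which its right side is at most $1$. The second result is \cite[Theorem 1.2]{PZ25}, where $\lambda>2\log(d-1)$ is assumed.

\begin{theorem}\label{main2}
Suppose that the law of $(\alpha_s)_{s\in S}$ is $\Aut$-invariant and $\psi$-mixing with exponential decay rate $\lambda>\log(d-1)$. Then for some $h\in[0,\log|E|]$,
\[
\lim_{n\to\infty}\frac{I(\alpha_{S_{2n}})}{|S_{2n}|}=h
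\qquad\text{almost surely and in }L^1.
\]
\end{theorem}

\medskip

\noindent\textbf{Method of proof.} In \cite{PZ25} the horospheres are parametrized by an amenable group acting on $\partial T$. The resulting processes are ergodic by the Howe-Moore property \cite{LM92,Pem92}, so the theorems of Kieffer and Lindenstrauss give equipartition along F\o lner sequences in that group. Spheres are then reached through a maximal inequality, integration over $\partial T$ and the mixing condition.

We replace this route by induction on the height of a \textit{block}, that is, one level of a half-tree. A block of height $k+1$ consists of $q:=d-1$ congruent blocks of height $k$, and a sphere consists of $d$ congruent blocks. Under \eqref{psi}, for large $k$ the joint law of these few pieces is within a factor $3/2$ of the product of their laws. The standard deviation $\sigma_k$ of the information of a block therefore satisfies
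\[
\sigma_{k+1}\le\sqrt{3q/2}\;\sigma_k+1 .
\]
Since the size of a block grows by the larger factor $q$, the normalized fluctuations are summable, which is Theorem \ref{main2}. No ergodic theorem is involved. Without \eqref{psi}, the normalized error made in adding up the information of the pieces is still summable in $L^1$, because its means telescope. Subtracting these errors leaves a reverse martingale, and this leads to Theorem \ref{main1}.

Several of the ingredients are borrowed. Cutting a sphere into distant pieces and iterating \eqref{psi} is an idea of \cite[Section 5]{PZ25}. There it is applied at one scale to exponentially many pieces, and here at every scale to at most $d$ pieces. Doubling recursions for variances are classical for mixing sequences, see Ibragimov \cite{Ibr75}. Treating information as an almost subadditive quantity goes back to Derriennic \cite{Der83}, and Lemma \ref{defect} is the standard likelihood ratio bound, as used by Algoet and Cover \cite{AC88}. The reverse martingale is modelled on Doob's proof of the strong law of large numbers \cite[Chapter VII]{Doo53}. Lemma \ref{invariance} is an instance of the phenomenon established in \cite{LM92,Pem92}; we prove it directly, by an argument in the style of Mautner's lemma.

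\medskip

\noindent\textbf{Organization of the paper.} Section 2 fixes notation and Section 3 introduces blocks. Theorem \ref{main1} is proved in Section 4 and Theorem \ref{main2} in Section 5. These last two sections are independent of each other.

\section{Preliminaries}

\noindent\textbf{Stochastic processes.} Both theorems concern only the law of the process. We therefore take $\Omega=E^S$ and $\alpha_s(\omega)=\omega_s$, with the action $(\phi\omega)_s=\omega_{\phi^{-1}s}$. The measure $\mu$ is $\Aut$-invariant throughout. We abbreviate
\[
I_F:=I(\alpha_F),\qquad J_F:=I_F/|F| .
\]
Outside a null set these functions take finitely many finite values. Invariance of $\mu$ gives
\begin{equation}\label{equivariance}
I_{\phi F}\circ\phi=I_F\qquad(\phi\in\Aut).
\end{equation}
Of entropy we use only that $0\le\Ex I_F\le|F|\log|E|$ and $\Ex I_{U\cup V}\le\Ex I_U+\Ex I_V$.

\medskip

\noindent\textbf{Convergence and ergodicity.} If $\sum_n\|f_n\|_1<\infty$, then $\sum_n|f_n|$ is integrable. Hence the terms and the tails of $\sum_nf_n$ tend to $0$ almost surely and in $L^1$.

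Two more standard facts are needed in Section 4 only. The first is the reverse martingale theorem \cite[Chapter VII]{Doo53}: if $\mathcal{F}_0\supseteq\mathcal{F}_1\supseteq\cdots$ are $\sigma$-algebras, $M_n$ is integrable and $\mathcal{F}_n$-measurable, and $\Ex[M_n\mid\mathcal{F}_{n+1}]=M_{n+1}$ for all $n$, then $M_n$ converges almost surely and in $L^1$. The second is that for ergodic $\mu$, a measurable function $f$ with $f\circ\phi=f$ almost surely for each $\phi\in\Aut$ is almost surely constant. (By Fubini's theorem, $\phi\mapsto f(\phi\omega)$ is Haar-almost everywhere constant for almost all $\omega$, and this constant is a strictly invariant version of $f$.)

\section{Regular trees and blocks}

Put $q:=d-1\ge2$. Any finite geodesic path in $T$ can be carried onto any other of the same length by an automorphism. This automorphism lies in $\Aut$ if the two initial vertices have the same parity.

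For adjacent vertices $v,v'$, the \textit{half-tree} $T(v,v')$ is the set of vertices closer to $v$ than to $v'$. If $k\ge0$ and $v$ has the parity of $k$, we call
\[
W_k(v,v'):=\{s\in T(v,v'):\dist(s,v)=k\}
\]
a \textit{block of height $k$}.

\begin{lemma}\label{blocks}
Blocks have the following properties.
\begin{enumerate}[(i)]
\item The blocks of height $k$ have $q^k$ elements and form one $\Aut$-orbit.
\item A block of height $k+1$ is a union of $q$ blocks of height $k$. For odd $k$, the sphere $S_{k+1}$ is a union of $d$ blocks of height $k$. In both cases the pieces are at mutual distance $2k+2$.
\item For $\xi\in\partial T$ we have $B_n^\xi=W_n(\xi_n,\xi_{n+1})$ and $S_{n+1}^\xi=B_{n+1}^\xi\setminus B_n^\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $T(v,v')$ is a $q$-ary tree rooted at $v$, and map one defining edge onto the other. In (ii), the pieces of $W_{k+1}(v,v')$ are the blocks $W_k(u,v)$ for the neighbours $u\ne v'$ of $v$. The pieces of $S_{k+1}$ are the blocks $W_k(u,o)$ for the neighbours $u$ of $o$. A geodesic joining different pieces passes through $v$, respectively $o$, and so has length $2k+2$.

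For (iii), let $\xi_j$ be the vertex of the ray nearest to $s$. Then $s\in\mathcal{H}(\xi)$ exactly when $\dist(s,\xi_j)=j$, and in that case $\dist(s,o)=2j$. So $B_n^\xi$ and $W_n(\xi_n,\xi_{n+1})$ are both described by $\dist(s,\xi_j)=j\le n$, and $S_n^\xi$ by $\dist(s,\xi_j)=j=n$.
\end{proof}

By (i) and \eqref{equivariance}, the distribution of $I_W$ is the same for all blocks $W$ of height $k$. Let $H_k$ be its mean and $\sigma_k$ its standard deviation. By (ii) we have $H_{k+1}\le qH_k$. Hence
\begin{equation}\label{rate}
h_k:=H_k/q^k\quad\text{decreases to a limit }h\in[0,\log|E|].
\end{equation}
This $h$ will be the constant in both theorems.

\section{Equipartition along horospheres}

Fix $\xi\in\partial T$ and put $X_n:=J_{B_n^\xi}$. We show first that $X_n$ converges, and then that its limit is invariant. The following lemma bounds the failure of additivity of information in terms of its mean.

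\begin{lemma}\label{defect}
For finite sets $F_1,\ldots,F_m$ with union $F$, the function $D:=\sum_iI_{F_i}-I_F$ satisfies $\|D\|_1\le\Ex D+2$.
\end{lemma}

\begin{proof}
On an atom $A=A_1\cap\cdots\cap A_m$ of positive measure, with $A_i\in\alpha_{F_i}$, we have $e^{-D}=\mu(A_1)\cdots\mu(A_m)/\mu(A)$. Summing over the atoms gives $\Ex e^{-D}\le1$. Now integrate the inequality $|D|\le D+2e^{-D}$.
\end{proof}

\begin{proposition}\label{convergence}
The sequence $(X_n)$ converges almost surely and in $L^1$.
\end{proposition}

\begin{proof}
Let $W_1=B_n^\xi,W_2,\ldots,W_q$ be the pieces of the block $B_{n+1}^\xi$, and set
\[
R_n:=\frac1q\sum_{i=1}^qJ_{W_i}-X_{n+1}.
\]
Lemma \ref{defect}, applied to $D=q^{n+1}R_n$, gives
\begin{equation}\label{delta}
\|R_n\|_1\le\delta_n:=h_n-h_{n+1}+2q^{-n-1},
\end{equation}
and $\sum_n\delta_n<\infty$ by \eqref{rate}.

Let $K_n\subseteq\Aut$ be the group of automorphisms fixing all $\xi_j$ with $j\ge n$, and let $\mathcal{F}_n$ be the $\sigma$-algebra of $K_n$-invariant events. These $\sigma$-algebras decrease. The group $K_n$ preserves $B_n^\xi$, and $K_{n+1}$ permutes $W_1,\ldots,W_q$ transitively. By \eqref{equivariance}, $X_n$ is therefore $\mathcal{F}_n$-measurable, while $\sum_iJ_{W_i}$ and $R_n$ are $\mathcal{F}_{n+1}$-measurable. For the same reason, all the $J_{W_i}$ have the same integral over any event in $\mathcal{F}_{n+1}$. Thus
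\[
\Ex[X_n\mid\mathcal{F}_{n+1}]=\frac1q\sum_{i=1}^qJ_{W_i}=X_{n+1}+R_n .
\]
Since every $R_j$ with $j\ge n$ is $\mathcal{F}_{n+1}$-measurable, it follows that
\[
M_n:=X_n-\sum_{j\ge n}R_j
\]
is a reverse martingale. So $M_n$ converges almost surely and in $L^1$. By \eqref{delta}, $X_n-M_n\to0$ in both senses.
\end{proof}

\begin{lemma}\label{invariance}
The limit $X$ of $(X_n)$ satisfies $X\circ\phi=X$ almost surely for each $\phi\in\Aut$.
\end{lemma}

\begin{proof}
By Proposition \ref{convergence}, $\varepsilon_k:=\sup_{n\ge k}\|X_n-X_k\|_1$ tends to $0$. We compare two blocks $U=W_k(u,u')$ and $V=W_k(v,v')$.

Suppose first that the half-trees $T(u,u')$ and $T(v,v')$ are disjoint. The geodesic from $u$ to $v$ then starts with $u,u'$, ends with $v',v$, and has even length $2j\ge2$. Let $w$ be its midpoint. As $d>2$, the vertex $w$ has a neighbour $w'$ off this geodesic. Put $W:=W_{k+j}(w,w')$. Some element of $\Aut$ carries the path $\xi_k,\ldots,\xi_{k+j+1}$ onto the path $u,\ldots,w,w'$, and it maps $B_k^\xi$ to $U$ and $B_{k+j}^\xi$ to $W$. By \eqref{equivariance} we get $\|J_U-J_W\|_1\le\varepsilon_k$. The same holds for $V$, so $\|J_U-J_V\|_1\le2\varepsilon_k$.

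In general, take a large $N$ of the parity of $k$, exceeding $\dist(o,u)$ and $\dist(o,v)$, and distinct vertices $a\in S_N\cap T(u',u)$ and $b\in S_N\cap T(v',v)$. Let $a',b'$ be their neighbours in $S_{N-1}$. Consecutive half-trees in the list
\[
T(u,u'),\quad T(a,a'),\quad T(b,b'),\quad T(v,v')
\]
are disjoint, so three applications of the first case give $\|J_U-J_V\|_1\le6\varepsilon_k$. For $U=\phi^{-1}B_k^\xi$ and $V=B_k^\xi$ this reads $\|X_k\circ\phi-X_k\|_1\le6\varepsilon_k$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{invariance} and ergodicity, $X$ is almost surely equal to $\Ex X=\lim_nh_n=h$. This is the assertion for $B_n^\xi$.

The set $S_{n+1}^\xi$ is a union of $q-1$ blocks of height $n$. Hence
\[
D_n:=I_{B_n^\xi}+I_{S_{n+1}^\xi}-I_{B_{n+1}^\xi}
\]
has mean at most $qH_n-H_{n+1}$, and Lemma \ref{defect} gives $\|D_n\|_1/q^{n+1}\le\delta_n$. As $\sum_n\delta_n<\infty$, we obtain
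\[
J_{S_{n+1}^\xi}=\frac{qX_{n+1}-X_n+q^{-n}D_n}{q-1}\longrightarrow h
\]
almost surely and in $L^1$.
\end{proof}

\section{Exponential mixing and equipartition along spheres}

In this section we assume \eqref{psi} with $\lambda>\log q$. One estimate handles both the step from a block to the next larger block and the step from blocks to the sphere.

\begin{lemma}\label{step}
The following holds for all sufficiently large $k$. If $F$ is a union of $m\le d$ blocks $W_1,\ldots,W_m$ of height $k$ at mutual distance at least $2k$, then
\[
\|I_F-mH_k\|_2\le\sqrt{3m/2}\;\sigma_k+1 .
\]
\end{lemma}

\begin{proof}
Put $\eta_k:=Cq^{2k+1}e^{-2\lambda k}$. Since $\lambda>\log q$, we have $\eta_k\to0$. For large $k$, \eqref{psi} gives $\psi(W_1\cup\cdots\cup W_{i-1},W_i)\le\eta_k$ for $2\le i\le m$, and both $(1-\eta_k)^q$ and $(1+\eta_k)^q$ lie in $[2/3,3/2]$. Adding one block at a time, we find for all atoms $A_i\in\alpha_{W_i}$ that
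\begin{equation}\label{product}
\frac23\prod_{i=1}^m\mu(A_i)\le\mu(A_1\cap\cdots\cap A_m)\le\frac32\prod_{i=1}^m\mu(A_i).
\end{equation}
Taking logarithms gives
\begin{equation}\label{additive}
\Big|I_F-\sum_{i=1}^mI_{W_i}\Big|\le\log\frac32<1\qquad\text{almost surely.}
\end{equation}
The upper bound in \eqref{product} also gives, with the sum running over atoms of positive measure,
\[
\Big\|\sum_{i=1}^m(I_{W_i}-H_k)\Big\|_2^2
\le\frac32\sum_{A_1,\ldots,A_m}\mu(A_1)\cdots\mu(A_m)\Big(\sum_{i=1}^m\big(-\log\mu(A_i)-H_k\big)\Big)^2 .
\]
The sum on the right is the second moment of a sum of $m$ independent centred variables of variance $\sigma_k^2$, so it equals $m\sigma_k^2$. The lemma follows from \eqref{additive} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $r:=\sqrt{3q/2}$. Since $q\ge2$, we have $1<r<q$. By Lemma \ref{blocks}(ii) we may apply Lemma \ref{step} with $m=q$ to a block of height $k+1$. The standard deviation of a random variable is at most its $L^2$-distance from any constant, so
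\[
\sigma_{k+1}\le r\sigma_k+1
\]
for all large $k$. Hence $\sigma_k=O(r^k)$.

Now let $k=2n-1$ and apply Lemma \ref{step} with $m=d$ to the sphere $S_{2n}$, which has $dq^k$ elements. For large $n$ we obtain
\[
\|J_{S_{2n}}-h_k\|_1\le\|J_{S_{2n}}-h_k\|_2\le\frac{\sqrt{3d/2}\;\sigma_k+1}{dq^k}=O\big((r/q)^{2n}\big).
\]
The right side is summable in $n$, so $J_{S_{2n}}-h_{2n-1}\to0$ almost surely and in $L^1$. Finally, $h_{2n-1}\to h$ by \eqref{rate}.
\end{proof}

\begin{remark}
The proof also yields the speed of convergence. The factor $3/2$ in \eqref{product} can be replaced by $\kappa_k:=(1+\eta_k)^q$, so $\sigma_{k+1}\le\sqrt{q\kappa_k}\,\sigma_k+1$ for large $k$. As $\prod_k\kappa_k<\infty$, this gives $\sigma_k=O(q^{k/2})$. Integrating \eqref{additive} gives $h_k-h_{k+1}\le q^{-k-1}$, and hence $0\le h_k-h\le q^{-k}$, for large $k$. Therefore
\[
\|J_{S_{2n}}-h\|_2=O\big(|S_{2n}|^{-1/2}\big).
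\]
This order is attained by every i.i.d.\ process whose one-site information is not almost surely constant.
\end{remark}

\end{document}
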